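\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bT}{{\bf T}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
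\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Integrality and the Gauss-Bonnet-Chern formula on polyballs]
{Integrality and the Gauss-Bonnet-Chern formula on noncommutative polyballs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A13; 46L52; Secondary: 46L10; 16K40}
\keywords{Noncommutative polyball; Curvature invariant; Euler characteristic; Berezin transform; Von Neumann dimension; Skew field; Right-angled Artin monoid.}

\begin{abstract}
We show that the curvature of an element $\bT$ of a noncommutative polyball, with finite rank defect, is the trace of a positive contraction $\Omega_\bT$, the boundary value of Arveson's curvature function at free Haar unitaries. Our main result is that the eigenvalue $1$ of $\Omega_\bT$ has integer von Neumann multiplicity, and that this integer is an Euler characteristic over a skew field, determined by the underlying algebraic module. No grading, purity, or characteristic function is required. We deduce a Gauss-Bonnet-Chern formula for the invariant subspaces generated by arbitrary polynomials, and an index formula. The results hold for every pattern of commutation among the operators. The main tool is an integrality theorem for the von Neumann rank of matrices of square summable noncommutative power series.
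\end{abstract}

\maketitle

\section*{Introduction}

Arveson \cite{Arv1} defined the curvature of a commuting row contraction with finite rank defect by integrating the trace of a matrix function over the unit sphere. For graded pure tuples, he identified it with the Euler characteristic of an algebraic module, that is, with the dimension of that module over the field of rational functions. Two theorems completed the picture. Greene, Richter, and Sundberg \cite{GRS} proved that the curvature of every pure tuple is an integer, and Fang \cite{Fang1} proved the Gauss-Bonnet-Chern formula for the quotients by arbitrary polynomials. Fang also treated the polydisc \cite{Fang2}, the relation to the Fredholm index was studied in \cite{Arv2} and \cite{GlRS}, and Wang, Zhang, and Zhu \cite{WZZ} recently obtained the formula for all submodules by working over the multiplier algebra.

The noncommutative theory was begun by Popescu \cite{Po1} and Kribs \cite{Kr}, and was carried over to polyballs by Popescu (\cite{Po2}, \cite{Po3}). It has lacked both theorems. The curvature $\curv(\bT)$ and the Euler characteristic $\chi(\bT)$ of \cite{Po3} take all nonnegative real values. They agree for graded invariant subspaces, and it is asked in \cite{Po3} whether they agree for arbitrary polynomial generators. With these two invariants the answer is negative already for the ball, by an example which goes back to \cite{Kr} (see Section 4). A second question in \cite{Po3} is whether the commutation of the rows can be dispensed with.

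In this paper we prove noncommutative versions of both theorems. The number $\curv(\bT)$ turns out to be the first moment of a measure on $[0,1]$. For pure tuples on the polydisc this measure is carried by $\{0,1\}$, so its first moment is also its mass at $1$. In general the two numbers differ, and it is the mass at $1$ which is an integer and an algebraic invariant.

We need some notation. Let $\Gamma$ be a finite simple graph with vertex set $V$. Let $P$ and $G$ be the monoid and the group generated by $V$, subject to the relations $ss'=s's$ for adjacent vertices. Then $P\subset G$, and $|\cdot|$ denotes the word length. A clique $c\subseteq V$, possibly empty, is identified with the product of its elements. If $\bT=(T_s)_{s\in V}$ are operators on a Hilbert space $\cH$ which satisfy the same relations, then $T_w$ is defined for $w\in P$, and $\cH$ is a left module over $A:=\CC[P]$. We write $\bT\in{\bf B}_\Gamma(\cH)$ if
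$$
\Delta_W:=\sum_{c\subseteq W,\ c\text{ clique}}(-1)^{|c|}T_cT_c^*\geq 0\qquad\text{for all } W\subseteq V.
$$
This condition comes from Li's work on regular dilations \cite{Li}. The {\it defect} of $\bT$ is $\Delta:=\Delta_V$. {\it We always assume that $\cD:=\Delta(\cH)$ is finite dimensional.} The model tuple ${\bf S}$ acts on $\cF:=\ell^2(P)$ by $S_se_w:=e_{sw}$, and its ampliations are denoted by the same letters.

If $\Gamma$ is the complete multipartite graph with parts of sizes $n_1,\ldots,n_k\geq 1$, then ${\bf B}_\Gamma(\cH)$ is the regular polyball ${\bf B_n}(\cH)$ of \cite{Po3}, $\cF=F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$, and $G$ is a product of free groups. Other graphs allow some or all of the commutation relations to be removed, the defect being changed accordingly.

Let $\lambda$ be the left regular representation of $G$ on $\ell^2(G)$, with basis $\{\delta_g\}$, and let $\cN(G)$ be the von Neumann algebra it generates. Its canonical trace, summed over the diagonal of a matrix, is denoted by $\Tr$, and $\dim_G$ is the von Neumann dimension. Fix numbers $t_s>0$, extend them multiplicatively to $t_w$, $w\in P$, and set
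$$
x_w:=\rho^{|w|}t_w^{1/2},\qquad \sigma(\rho):=\sum_{w\in P}x_w^2 .
$$
We assume that $\sigma(\rho)<\infty$ for $0<\rho<1$, which forces $t_s\leq 1$. On the polyball we take $t_s=1/n_i$ on the $i$th part, so that $\sigma(\rho)=(1-\rho^2)^{-k}$. Define
$$
\Omega_\bT(\rho):=\frac{1}{\sigma(\rho)}\,C_\rho^*C_\rho\in B(\cD)\otimes\cN(G),\qquad
C_\rho:=\sum_{w\in P}x_w\,T_w\Delta^{1/2}|_\cD\otimes\lambda(w).
$$
On the polyball, with generators $g_{i,j}$, we have
$$
C_\rho=\prod_{i=1}^k\Big(I-\frac{\rho}{\sqrt{n_i}}\sum_{j=1}^{n_i}T_{i,j}\otimes\lambda(g_{i,j})\Big)^{-1}(\Delta^{1/2}|_\cD\otimes I).
$$
Thus $\Omega_\bT(\rho)$ is Arveson's curvature function, with the points of the sphere replaced by rows of free Haar unitaries.

In Section 1, we prove that the {\it curvature operator} $\Omega_\bT:=\lim_{\rho\to1}\Omega_\bT(\rho)$ exists in the strong operator topology, that $0\leq\Omega_\bT\leq I$, and that
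$$
\curv(\bT)=\Tr\Omega_\bT
$$
on the polyball. For other graphs, we take this as the definition of the curvature.

The role of the field of rational functions is played by the {\it Linnell skew field} $\LL\supset\CC[G]$, recalled in Section 2. For the ball it is the free skew field. Let $z$ be a central variable, and regard $\LL_q:=\LL[z]/(z^q)$ as a right $A$-module through $w\mapsto z^{|w|}\lambda(w)$. We introduce the {\it local} and the {\it global Euler characteristic}
$$
e(\bT):=\lim_{q\to\infty}\frac{\dim_\LL(\LL_q\otimes_A\cH)}{q},\qquad
\chi_\LL(\bT):=\dim_\LL(\LL\otimes_AM(\bT)),
$$
where $M(\bT):=\text{span}\{T_wh:\ w\in P,\ h\in\cD\}$ is the module used in \cite{Arv1} and \cite{Po3}. The tensor products are algebraic. For commuting tuples, $e$ is the Samuel multiplicity at the origin and $\chi_\LL$ is Arveson's Euler characteristic.

In Section 2, we show that the von Neumann rank of a matrix over $\ell^2(P)$ equals its rank as a matrix of formal power series. In particular, the integrality asserted by the strong Atiyah conjecture holds for these matrices, and the Hardy space $\ell^2(P)$ lies in a skew field of operators affiliated with $\cN(G)$.

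Section 3 contains the main results. For every $\bT\in{\bf B}_\Gamma(\cH)$, pure or not, we prove that
$$
\dim_G\ker(I-\Omega_\bT)=\lim_{p\to\infty}\Tr\Omega_\bT^p=e(\bT)\in\{0,1,\ldots,\rank\Delta\}
$$
(Theorem \ref{main}). Hence this number is a quasi-similarity invariant, whereas $\curv(\bT)$ is not even a similarity invariant. If $\cM\subseteq\cF\otimes\CC^r$ is an invariant subspace generated by arbitrary polynomials and $\bT=P_{\cM^\perp}{\bf S}|_{\cM^\perp}$, we obtain the Gauss-Bonnet-Chern formula
$$
\dim_G\ker(I-\Omega_\bT)=\chi_\LL(\bT)
$$
(Theorem \ref{GBC}). In Section 4, we identify $e(\bT)$ with the dimension of a joint eigenspace, prove an index formula whose first term is $e(\bT)$, and compute some examples.

Several ideas are borrowed. The Berezin kernel is Popescu's, and the use of Haar unitaries as a noncommutative boundary appears in \cite{PV}. The integrality of the rank for polynomial matrices, which we use as an input, is due to Linnell \cite{Lin} for free groups (see also \cite{MSY}) and to Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} in the generality needed here. In free variables, skew fields of meromorphic germs and of meromorphic functions were constructed algebraically in \cite{KVV} and \cite{AMS}. The convexity argument of Section 2 is related to Brown's subharmonicity of determinants \cite{Br} and to Liu's convexity of the $L^2$-Alexander torsion \cite{Liu}.

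\bigskip

\section{The curvature operator on noncommutative polyballs}

In this section, we prove the existence of $\Omega_\bT$ and compute its trace.

We use the following standard facts (see \cite{CF}, \cite{CL}, \cite{Ch}). For $w\in P$, the sets $\ini(w):=\{s\in V: w\in sP\}$ and $\fin(w):=\{s\in V: w\in Ps\}$ are cliques. A clique $c$ satisfies $w\in cP$ if and only if $c\subseteq\ini(w)$, and similarly on the right. If $\lk(s)$ is the set of neighbors of $s$, then $\ini(sw)=\{s\}\cup(\ini(w)\cap\lk(s))$. Any $u,v\in P$ have a greatest common left divisor $u\wedge v$, and
\begin{equation}\label{length}
|v^{-1}u|=|u|+|v|-2|u\wedge v|.
\end{equation}
Finally, the formal series $\sum_c(-1)^{|c|}c$ and $\sum_{w\in P}w$ are inverse to each other. In particular,
\begin{equation}\label{mobius}
\sigma(\rho)\sum_c(-1)^{|c|}x_c^2=1.
\end{equation}
For $W\subseteq V$, set $P_W:=\{w\in P:\ \ini(w)\cap W=\emptyset\}$.

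\begin{lemma}\label{expand}
Let $\bT\in{\bf B}_\Gamma(\cH)$, $W\subseteq V$, and $q\geq0$. There are sets $W(w)\subseteq V$ such that
$$
\Delta_W=\sum_{w\in P_W,\,|w|<q}T_w\Delta T_w^*+\sum_{w\in P_W,\,|w|=q}T_w\Delta_{W(w)}T_w^*.
$$
\end{lemma}
\begin{proof}
Write $V\setminus W=\{s_1,\ldots,s_l\}$, and set $W_j:=W\cup\{s_1,\ldots,s_{j-1}\}$ and $W_j':=W_j\cap\lk(s_j)$. Separating the cliques which contain $s_j$, we get $\Delta_{W_j}=\Delta_{W_{j+1}}+T_{s_j}\Delta_{W_j'}T_{s_j}^*$. Sort the elements $w\neq1$ of $P_W$ according to the least $j$ with $s_j\in\ini(w)$. We obtain
$$
\Delta_W=\Delta+\sum_{j=1}^lT_{s_j}\Delta_{W'_j}T_{s_j}^*,\qquad P_W=\{1\}\sqcup\bigsqcup_{j=1}^l s_jP_{W_j'}.
$$
The lemma follows by induction on $q$.
\end{proof}

By the case $W=\emptyset$, the {\it Berezin kernel}
$$
K:\cH\to\cF\otimes\cD,\qquad Kh:=\sum_{w\in P}e_w\otimes\Delta^{1/2}T_w^*h,
$$
is a contraction. It satisfies $KT_s^*=S_s^*K$. Throughout the paper we set
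$$
Y:=I-KK^*\quad\text{and}\quad Z:=I-K^*K.
$$

\begin{proposition}\label{super}
For every $w\in P$, we have $S_wYS_w^*\leq Y$ and $T_wZT_w^*\leq Z$. In particular, $\ker Z$ is invariant under each $T_w^*$.
\end{proposition}
\begin{proof}
It is enough to take $w=s\in V$. Set $K_s:=(I-S_sS_s^*)K$. Lemma \ref{expand} with $W=\{s\}$ gives $K_s^*K_s+T_sT_s^*\leq I$. Hence
$Z-T_sZT_s^*=I-T_sT_s^*-K_s^*K_s\geq0$.
Next, write $f\in\cF\otimes\cD$ as $f=f_0+S_sf_1$, with $S_s^*f_0=0$. Then $K^*f=K_s^*f_0+T_sK^*f_1$. Since the row $[K_s^*\ \ T_s]$ is a contraction, $\|K^*f\|^2\leq\|f_0\|^2+\|K^*f_1\|^2$. This says that $\langle Yf,f\rangle\geq\langle Yf_1,f_1\rangle$, and $f_1=S_s^*f$.
\end{proof}

For $0<\rho<1$, define the isometry $k_\rho:\cD\otimes\ell^2(G)\to\cF\otimes\cD\otimes\ell^2(G)$ and the {\it Berezin transform} of $X\in B(\cF\otimes\cD)$ by
$$
k_\rho(a\otimes\xi):=\sigma(\rho)^{-1/2}\sum_{w\in P}x_w\,e_w\otimes a\otimes\lambda(w)\xi,\qquad B_\rho(X):=k_\rho^*(X\otimes I)k_\rho .
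$$
The map $B_\rho$ is unital, positive, and normal, with values in $B(\cD)\otimes\cN(G)$. We have $C_\rho=\sigma(\rho)^{1/2}(K^*\otimes I)k_\rho$, and therefore
\begin{equation}\label{OB}
\Omega_\bT(\rho)=I-B_\rho(Y).
\end{equation}
Let $X(v,u)\in B(\cD)$ be the entry of $X$ in row $v$ and column $u$. The Fourier coefficient of $B_\rho(X)$ at $g\in G$ is
\begin{equation}\label{fourier}
\sigma(\rho)^{-1}\sum_{v^{-1}u=g}x_ux_v\,X(v,u).
\end{equation}
The sum converges absolutely by the Cauchy-Schwarz inequality, since each of $u,v$ determines the other.

\begin{theorem}\label{boundary}
If $\bT\in{\bf B}_\Gamma(\cH)$, then $\Omega_\bT(\rho)$ converges strongly, as $\rho\to1$, to a positive contraction $\Omega_\bT\in B(\cD)\otimes\cN(G)$, and
$$
\Tr\Omega_\bT=\lim_{\rho\to1}\frac1{\sigma(\rho)}\sum_{w\in P}x_w^2\trace[T_w\Delta T_w^*].
$$
\end{theorem}
\begin{proof}
For $0<\theta<1$, let $\Pi_\theta$ be the contraction of $L^2(B(\cD)\otimes\cN(G))$ which multiplies the Fourier coefficient at $g$ by $\theta^{|g|}$. The main step is the inequality
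\begin{equation}\label{poisson}
B_\rho(Y)\leq\Pi_{\rho/\rho'}B_{\rho'}(Y),\qquad 0<\rho<\rho'<1.
\end{equation}
Put $\theta:=\rho/\rho'$, $y_w:=\theta^{-|w|}x_w$, and $h(w):=(1-\theta^2)^{|\fin(w)|}y_w^2\geq0$. The coefficient of $w$ in the product $\left(\sum_v y_v^2v\right)\left(\sum_c(-1)^{|c|}x_c^2c\right)$ is $y_w^2\sum_{c\subseteq\fin(w)}(-\theta^2)^{|c|}=h(w)$. Multiplying on the right by $\sum_vx_v^2v$, we obtain
\begin{equation}\label{conv}
\sum_{wv=d}h(w)x_v^2=y_d^2,\qquad d\in P.
\end{equation}
In particular, $\sum_wh(w)=\sigma(\rho')/\sigma(\rho)$. Proposition \ref{super} gives $S_w^*YS_w\geq Y$, whence
$$
Y':=\frac{\sigma(\rho)}{\sigma(\rho')}\sum_{w\in P}h(w)S_w^*YS_w\geq Y.
$$
Apply \eqref{fourier} to $Y'$, using $(S_w^*YS_w)(v,u)=Y(wv,wu)$, and collect the terms which contain a given entry $Y(v,u)$. If $d=u\wedge v$, $u=du_0$, and $v=dv_0$, this entry occurs with the factor
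$$
\frac1{\sigma(\rho')}\sum_{ww'=d}h(w)x_{w'u_0}x_{w'v_0}
=\frac{x_{u_0}x_{v_0}y_d^2}{\sigma(\rho')}=\frac{\theta^{|v^{-1}u|}y_uy_v}{\sigma(\rho')},
$$
by \eqref{conv} and \eqref{length}. The same computation shows that the rearranged sum converges absolutely. Thus $B_\rho(Y')=\Pi_\theta B_{\rho'}(Y)$, and \eqref{poisson} follows.

Since $\Pi_\theta$ preserves the trace, $\Tr B_\rho(Y)$ is nondecreasing in $\rho$. Let $B$ be a weak$^*$ cluster point of $B_{\rho'}(Y)$ as $\rho'\to1$. Then $\Tr B=\lim_{\rho\to1}\Tr B_\rho(Y)$, and \eqref{poisson} gives $B_\rho(Y)\leq\Pi_\rho B$. Consequently,
$$
\|\Pi_\rho B-B_\rho(Y)\|_1=\Tr B-\Tr B_\rho(Y)\to0.
$$
As $\Pi_\rho B\to B$ in $L^2$, we conclude that $B_\rho(Y)\to B$ in $L^1$. These operators are contractions, so the convergence is strong. By \eqref{OB}, $\Omega_\bT=I-B$. The formula for the trace follows from \eqref{fourier} with $g=1$ and $X=KK^*$.
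\end{proof}

\begin{corollary}
If $\Gamma$ is complete multipartite, with parts of sizes $n_1,\ldots,n_k$, then ${\bf B}_\Gamma(\cH)={\bf B_n}(\cH)$, and $\Tr\Omega_\bT$ is the curvature of \cite{Po2}.
\end{corollary}
\begin{proof}
Let $V_1,\ldots,V_k$ be the parts, and set $\Phi_U(X):=\sum_{s\in U}T_sXT_s^*$. Then $\Delta_W=\prod_i(id-\Phi_{W\cap V_i})(I)$. The regular polyball is defined by the positivity of $\Delta_W$ when $W$ is a union of parts. Substituting $id-\Phi_{W\cap V_i}=(id-\Phi_{V_i})+\Phi_{V_i\setminus W}$ and expanding, we get positivity for every $W$.

For ${\bf q}\in\ZZ_+^k$, let $a_{\bf q}:=n_1^{-q_1}\cdots n_k^{-q_k}\trace[\Phi_{V_1}^{q_1}\cdots\Phi_{V_k}^{q_k}(\Delta)]$. The maps $\Phi_{V_i}$ commute, and $\trace\Phi_{V_i}(X)\leq n_i\trace X$ for $X\geq0$. Hence $a_{\bf q}$ decreases in each variable. The curvature is the limit of the averages of $a_{\bf q}$ over the simplices $q_1+\cdots+q_k\leq m$, while
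$$
\Tr\Omega_\bT(\rho)=(1-\rho^2)^k\sum_{\bf q}\rho^{2(q_1+\cdots+q_k)}a_{\bf q}.
$$
Both means converge to $\inf_{\bf q}a_{\bf q}$.
\end{proof}

\bigskip

\section{Power series, von Neumann rank, and skew fields}

In this section, we show that the von Neumann rank of a matrix of power series is the same at every radius, including the boundary, and can be computed formally.

Let $\cU(G)$ be the algebra of operators affiliated with $\cN(G)$; see \cite[Chapter 8]{Lu} and \cite{FK}. It contains $\ell^2(G)=L^2(\cN(G))$. For a matrix $X$ over $\cU(G)$, let $\rk X$ be the common trace of its left and right support projections. This rank is subadditive, is additive on block diagonal matrices, and does not increase under multiplication. A square matrix of full rank is invertible. Given finitely many matrices $X_j$ of the same size and $\varepsilon>0$, there is a projection $p$ with $\Tr(I-p)<\varepsilon$ such that all $X_jp$ are bounded.

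The group $G$ is residually torsion-free nilpotent \cite{DK}, hence locally indicable. We can therefore use the following result.

\begin{theorem}[Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}]
If $G$ is locally indicable, then the division closure $\LL$ of $\CC[G]$ in $\cU(G)$ is a skew field.
\end{theorem}

By Gaussian elimination, $\rk$ agrees with the usual rank on matrices over $\LL$. We denote by $\LL((z))$ the skew field of formal Laurent series in the central variable $z$.

\begin{theorem}\label{rank}
Let $\varphi:G\to\ZZ$ be a homomorphism, and let $f(z)=\sum_{d\geq0}f_dz^d$, where $f_d$ is an $a\times b$ matrix over $\CC[G]$ supported in $\varphi^{-1}(d)$. Assume that $\sum_d\|f_d\|_2^2<\infty$ and that the series converges in operator norm near $z=0$. If $m$ is the rank of $f$ over $\LL((z))$, then
$$
\rk f(\rho)=m\qquad\text{for all }0<\rho\leq1.
$$
\end{theorem}
\begin{proof}
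The $f_d$ are orthogonal in $L^2$, so $\rho\mapsto f(\rho)$ is continuous from $[0,1]$ to $L^2$. Set
$$
L(\rho,y):=\tfrac12\Tr\log\left(I+e^{2y}f(\rho)^*f(\rho)\right).
$$
By dominated convergence,
\begin{equation}\label{slope}
\rk f(\rho)=\lim_{y\to\infty}L(\rho,y)/y.
\end{equation}
If $X_j\to X$ in $L^2$, then the spectral distributions of $|X_j|$ converge weakly to that of $|X|$ and have bounded second moments. Hence $\Tr\log(I+e^{2y}X^*X)$ is continuous, and $\rk X$ is lower semicontinuous, in the $L^2$ norm.

{\it Step 1.} We claim that, for fixed real $y$ and $N$, the function $x\mapsto L(e^{-x},y+Nx)$ is convex on $[0,\infty)$. By the continuity just noted, we may assume that $f$ is a polynomial. Put $h(\zeta):=e^{y+N\zeta}f(e^{-\zeta})$. Differentiating under the trace, and using $I-h(I+h^*h)^{-1}h^*=(I+hh^*)^{-1}$, we find
$$
\partial\bar\partial\,\Tr\log(I+h^*h)=\Tr\left[(I+h^*h)^{-1}h'^*(I+hh^*)^{-1}h'\right]\geq0.
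$$
The trace preserving automorphism $\lambda(g)\mapsto e^{i\theta\varphi(g)}\lambda(g)$ sends $f(z)$ to $f(e^{i\theta}z)$. Thus the subharmonic function $\Tr\log(I+h^*h)$ depends only on $\text{Re}\,\zeta$, which proves the claim.

For $N=0$ this convex function is bounded, and therefore nonincreasing. By \eqref{slope}, $\rk f(\rho)$ is nondecreasing on $(0,1]$.

{\it Step 2.} Let $f^\circ$ be a submatrix of $f$, let $c$ be a matrix of Laurent polynomials over $\LL$, and let $J$ be a scalar matrix. Suppose that $E:=f^\circ c-J$ has entries in $z^N\LL[[z]]$. Then, for each $\varepsilon>0$, there is a projection $p$ such that
\begin{equation}\label{small}
\Tr(I-p)<\varepsilon\quad\text{and}\quad\|E(\rho)p\|=O(\rho^N)\quad\text{as }\rho\to0.
\end{equation}
Indeed, choose $p$ so that $c_jp$ is bounded for each coefficient $c_j$ of $c$. Then $E(z)p$ is a Laurent series with bounded coefficients which converges in norm on a punctured disc, and its coefficients of order less than $N$ vanish.

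{\it Step 3.} We prove the lower bound. Choose an $m\times m$ submatrix $f^\circ$ which is invertible over $\LL((z))$, and let $c$ be the sum of the terms of order at most $0$ of its inverse. Then $E:=f^\circ c-I$ satisfies \eqref{small} with $N=1$. For small $\rho$ we have $\|f^\circ(\rho)c(\rho)p-p\|<1$, and so $\rk f(\rho)\geq\Tr p>m-\varepsilon$. By Step 1, $\rk f(\rho)\geq m$ for all $\rho\in(0,1]$.

{\it Step 4.} We prove the upper bound. There is a matrix $f^\bullet$, formed by $m$ columns of $f$, such that $f=f^\bullet\gamma$ for some matrix $\gamma$ over $\LL((z))$. Fix an integer $N\geq1$, and let $\gamma_N$ be the sum of the terms of $\gamma$ of order less than $N$. Then $E:=f-f^\bullet\gamma_N=f^\bullet(\gamma-\gamma_N)$ is of the form considered in Step 2. With $p$ as in \eqref{small}, we have
$$
f(\rho)=\left[f^\bullet(\rho)\gamma_N(\rho)+E(\rho)(I-p)\right]+E(\rho)p.
$$
For small $\rho$, the bracket has rank at most $m+\varepsilon$, and the last term has norm at most $C\rho^N$. Hence the spectral projection of $|f(\rho)|$ for $(C\rho^N,\infty)$ has trace at most $m+\varepsilon$. Since $\|f(\rho)\|$ is bounded near $0$, it follows that
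$$
L(e^{-x},Nx)\leq(m+\varepsilon)Nx+O(1)\qquad\text{as }x\to\infty.
$$
The left side is convex in $x$, and $\varepsilon$ is arbitrary. Therefore
$$
L(e^{-x},Nx)\leq L(1,0)+mNx\qquad\text{for all }x\geq0.
$$
The constant no longer depends on $N$. Fix $x>0$, divide by $Nx$, and let $N\to\infty$. By \eqref{slope}, $\rk f(e^{-x})\leq m$. Lower semicontinuity gives $\rk f(1)\leq m$, which completes the proof.
\end{proof}

We regard $f=\sum_we_w\otimes f_w\in\cF\otimes\CC^r$ as a row vector, and set
$$
f[z]:=\sum_{w\in P}z^{|w|}f_w\lambda(w)\in\LL[[z]]^r .
$$
For a subset $\cS\subseteq\cF\otimes\CC^r$, the {\it formal rank} $m(\cS)$ is the dimension of the left $\LL((z))$-span of $\{f[z]:f\in\cS\}$. Let $N_q(\cS)$ be the left $\LL_q$-submodule of $\LL_q^r$ generated by the same vectors.

\begin{lemma}\label{formal}
Let $\cS\subseteq\cF\otimes\CC^r$.
\begin{enumerate}
\item[(i)] For large $q$, the number $\dim_\LL(\LL_q^r/N_q(\cS))-(r-m(\cS))q$ is constant.
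\item[(ii)] The closed invariant subspace generated by $\cS$ has formal rank $m(\cS)$.
\item[(iii)] The formal rank is unchanged if the coefficients $f_w$ of all $f\in\cS$ are replaced by $t_w^{1/2}\overline{f_w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every nonzero element of $\LL[[z]]$ is a unit times a power of $z$. Hence the left submodule generated by the $f[z]$ is finitely generated, and row and column operations bring a matrix of generators to the form $\text{diag}(z^{d_1},\ldots,z^{d_m},0,\ldots,0)$, with $m=m(\cS)$. The dimension in (i) is then $(r-m)q+\sum_i\min(d_i,q)$.

The module $N_q(\cS)$ depends only on the linear span of the truncations of the elements of $\cS$ to degrees less than $q$, and this span is finite dimensional. Moreover, $(S_wf)[z]=z^{|w|}\lambda(w)f[z]$. So (ii) follows from (i).

To prove (iii), we may assume that $\cS$ is finite. The number $\dim_\LL N_q(\cS)$ is the rank of a block Toeplitz matrix over $A$, whose rows list the coefficients of $z^jf[z]$ modulo $z^q$, for $f\in\cS$ and $j<q$. It is therefore enough to show that the rank of a matrix $X$ over $A$ is unchanged by conjugating its coefficients, and by multiplying one generator $s$ by a positive number. The first operation is implemented by complex conjugation on $\ell^2(G)$. For the second, replace $s$ by $Rzs$ in $X$, and apply Theorem \ref{rank}, with $\varphi$ the exponent sum of $s$. This shows that the rank is the same for all multipliers in $(0,R]$, and $R$ is arbitrary.
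\end{proof}

\begin{corollary}\label{atiyah}
The von Neumann rank of a matrix over $\ell^2(P)\subset\cU(G)$ is the formal rank of its set of rows, and hence an integer. Moreover, $\ell^2(P)$ is contained in a skew subfield of $\cU(G)$.
\end{corollary}
\begin{proof}
The homogeneous part of degree $d$ of such a matrix has operator norm $O(|V|^{d/2})$. So Theorem \ref{rank} applies, with $\varphi(s)=1$ for $s\in V$.

Consider the elements $ba^{-1}c$, where $b$ is a row, $c$ is a column, and $a$ is a square matrix, all over $\ell^2(P)$, and $a$ is invertible over $\cU(G)$. They include $\ell^2(P)$. They form an algebra: sums are represented by $a_1\oplus a_2$, and products by the first matrix below.
$$
\begin{bmatrix}a_1&-c_1&0\\0&1&-b_2\\0&0&a_2\end{bmatrix},\qquad\begin{bmatrix}a&c\\b&0\end{bmatrix}.
$$
The second matrix has rank $\rk a+\rk(ba^{-1}c)$, which is an integer. If $ba^{-1}c\neq0$, that matrix is therefore invertible, and the last diagonal entry of its inverse is $-(ba^{-1}c)^{-1}$.
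\end{proof}

\bigskip

\section{Integrality and the Gauss-Bonnet-Chern formula}

In this section, we prove the main results by expressing both sides in terms of a formal rank.

Let $\fm\subset A$ be the ideal generated by $V$. We denote by $\cF_{<q}$ the subspace of $\cF\otimes\CC^r$ supported on the words of length less than $q$, and by $\cF_{\geq q}$ its orthocomplement.

\begin{proposition}\label{local}
Let $\bT\in{\bf B}_\Gamma(\cH)$, identify $\cD$ with $\CC^r$, and let $\cM_\bT$ be the closure of the range of $Y$. Then $\fm^q\cH$ is closed and has finite codimension, the limit $e(\bT)$ exists, and
$$
e(\bT)=r-m(\cM_\bT).
$$
\end{proposition}
\begin{proof}
Lemma \ref{expand} with $W=\emptyset$ shows that $\cH=K^*\cF_{<q}+\fm^q\cH$. Thus $\fm^q\cH=\sum_{|w|=q}T_w\cH$ is an operator range of finite codimension, hence closed. Its orthocomplement is
$\cH_q:=\{h:\ T_w^*h=0\text{ for }|w|=q\}$. We claim that
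\begin{equation}\label{jets}
K\cH_q=\ker Y\cap\cF_{<q}.
\end{equation}
If $h\in\cH_q$, then $Kh\in\cF_{<q}$, and $\|Kh\|=\|h\|$ by Lemma \ref{expand}. Hence $K^*Kh=h$ and $YKh=0$. Conversely, let $f\in\ker Y\cap\cF_{<q}$ and $h:=K^*f$. Then $Kh=f$ and $h\in\ker Z$. For $|w|=q$, the vector $T_w^*h$ lies in $\ker Z$ by Proposition \ref{super}. Therefore $T_w^*h=K^*KT_w^*h=K^*S_w^*f=0$, which proves \eqref{jets}.

The operator $K^*$ induces a surjective $A$-module map from $\cF\otimes\CC^r$ to $\cH/\fm^q\cH$. By \eqref{jets}, its kernel is $(K\cH_q)^\perp=\cM_\bT+\cF_{\geq q}$. So $\cH/\fm^q\cH$ is the quotient of $(A/\fm^q)^r$ by the truncations of the elements of $\cM_\bT$. Since $\LL_q\fm^q=0$ and the tensor product is right exact,
$$
\LL_q\otimes_A\cH\cong\LL_q^r/N_q(\cM_\bT).
$$
Now apply Lemma \ref{formal}(i).
\end{proof}

\begin{theorem}\label{main}
If $\bT\in{\bf B}_\Gamma(\cH)$ has finite rank defect, then
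$$
\dim_G\ker(I-\Omega_\bT)=\lim_{p\to\infty}\Tr\Omega_\bT^p=e(\bT)\in\{0,1,\ldots,\rank\Delta\}.
$$
Moreover, $\dim_G\ker(I-\Omega_\bT(\rho))=e(\bT)$ for every $0<\rho<1$.
\end{theorem}
\begin{proof}
The first equality is the spectral theorem. Set $B:=I-\Omega_\bT$ and $m:=m(\cM_\bT)$. In view of \eqref{OB} and Proposition \ref{local}, we must show that $\rk B_\rho(Y)=\rk B=m$.

For $f\in\cF\otimes\CC^r$ and $0<\rho\leq1$, define the row
$$
f^\sharp(\rho):=\sum_{w\in P}x_w\overline{f_w}\,\lambda(w).
$$
Its entries are in $\ell^2(P)$, since $t_w\leq1$. For $\rho<1$, it is the bounded operator
\begin{equation}\label{sharp}
f^\sharp(\rho)=\sigma(\rho)^{1/2}(\langle\cdot,f\rangle\otimes I)k_\rho:\ \CC^r\otimes\ell^2(G)\to\ell^2(G).
\end{equation}
Choose an orthonormal basis $\{\xi_j\}$ of $\cF\otimes\CC^r$, and set $f_j:=Y^{1/2}\xi_j$. The vectors $f_j$ span a dense subspace of $\cM_\bT$, which is invariant by Proposition \ref{super}. Let $F_l(\rho)$ be the matrix with rows $f_1^\sharp(\rho),\ldots,f_l^\sharp(\rho)$. By Theorem \ref{rank} and Lemma \ref{formal}(ii),(iii), there is $l_0$ such that
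\begin{equation}\label{Fl}
\rk F_l(\rho)=m\qquad\text{for }l\geq l_0\text{ and }0<\rho\leq1.
\end{equation}
We have $Y=\sum_j\langle\cdot,f_j\rangle f_j$. By \eqref{sharp}, $B_\rho(Y)$ is the increasing limit of the operators $\sigma(\rho)^{-1}F_l(\rho)^*F_l(\rho)$. Thus $\rk B_\rho(Y)=m$. Theorem \ref{boundary} and the lower semicontinuity of the rank give $\rk B\leq m$.

It remains to show that no rank is lost at the boundary, although the factor $\sigma(\rho)^{-1}$ may tend to zero. Let $f=f_j$. Since $\langle\cdot,f\rangle f\leq Y$, Proposition \ref{super} gives
$$
|\langle\psi,S_wf\rangle|^2\leq\langle Y\psi,\psi\rangle,\qquad w\in P,\ \psi\in\cF\otimes\CC^r.
$$
Fix $\rho<1$, $g\in G$, and $\eta\in\CC^r\otimes\ell^2(G)$, and write $k_\rho\eta=\sum_{h\in G}\psi_h\otimes\delta_h$. Note that $(S_wf)^\sharp(\rho)=x_w\lambda(w)f^\sharp(\rho)$. Apply both sides to $\eta$ and take the coefficient of $\delta_{wg}$. By \eqref{sharp}, we get
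$$
x_w^2\,|\langle f^\sharp(\rho)\eta,\delta_g\rangle|^2=\sigma(\rho)\,|\langle\psi_{wg},S_wf\rangle|^2\leq\sigma(\rho)\,\langle Y\psi_{wg},\psi_{wg}\rangle.
$$
Now sum over $w\in P$. The factor $\sigma(\rho)$ cancels and the elements $wg$ are distinct, so
\begin{equation}\label{key}
|\langle\eta,f^\sharp(\rho)^*\delta_g\rangle|^2\leq\sum_{h\in G}\langle Y\psi_h,\psi_h\rangle=\langle B_\rho(Y)\eta,\eta\rangle.
\end{equation}
As $\rho\to1$, the vector $f^\sharp(\rho)^*\delta_g=\sum_wx_wf_w\otimes\delta_{w^{-1}g}$ converges in norm to $f^\sharp(1)^*\delta_g$. Passing to the limit in \eqref{key}, we see that all the vectors $f_j^\sharp(1)^*\delta_g$ are orthogonal to $\ker B$. Those with $j\leq l_0$ span a dense subspace of the range of the left support of $F_{l_0}(1)^*$, which has dimension $m$ by \eqref{Fl}. Hence $\rk B\geq m$, and the theorem is proved.
\end{proof}

\begin{corollary}
Let $\bT\in{\bf B}_\Gamma(\cH)$ and $\bT'\in{\bf B}_\Gamma(\cH')$.
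\begin{enumerate}
\item[(i)] We have $e(\bT)\leq\curv(\bT)$, with equality if and only if $\Omega_\bT$ is a projection.
\item[(ii)] If there is an $A$-module map $\cH\to\cH'$ with dense range, then
$$\dim_G\ker(I-\Omega_{\bT'})\leq\dim_G\ker(I-\Omega_\bT).$$
\end{enumerate}
In particular, $\dim_G\ker(I-\Omega_\bT)$ is a quasi-similarity invariant. It does not depend on the weights $t_s$.
\end{corollary}
\begin{proof}
Part (i) follows from $0\leq\Omega_\bT\leq I$. In (ii), the induced maps $\cH/\fm^q\cH\to\cH'/\fm^q\cH'$ are onto, because $\fm^q\cH'$ is closed and has finite codimension. Hence $e(\bT')\leq e(\bT)$. The weights do not enter the definition of $e(\bT)$.
\end{proof}

We turn to invariant subspaces. The polynomials in $\cF\otimes\CC^r$ are identified with $A^r$.

\begin{theorem}\label{GBC}
Let $\cM\subseteq\cF\otimes\CC^r$ be invariant under ${\bf S}$, and let $\bT:=P_{\cM^\perp}{\bf S}|_{\cM^\perp}$. Then $\bT\in{\bf B}_\Gamma(\cM^\perp)$, and
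$$
\dim_G\ker(I-\Omega_\bT)=r-m(\cM),\qquad\chi_\LL(\bT)=r-m(\cM\cap A^r).
$$
If $\cM$ is generated by an arbitrary set $\cS$ of polynomials, then
$$
\dim_G\ker(I-\Omega_\bT)=\chi_\LL(\bT)=r-\dim_\LL(\LL\cS).
$$
\end{theorem}
\begin{proof}
For the tuple ${\bf S}$, the operator $\Delta_W$ is the projection onto $\ell^2(P_W)\otimes\CC^r$. Since $\cH:=\cM^\perp$ is coinvariant, the corresponding operator for $\bT$ is the compression of this projection. Thus $\bT\in{\bf B}_\Gamma(\cH)$ and $\cD=P_\cH(e_1\otimes\CC^r)$.

As an $A$-module, $\cH\cong(\cF\otimes\CC^r)/\cM$, and so $\cH/\fm^q\cH\cong(\cF\otimes\CC^r)/(\cM+\cF_{\geq q})$. As in Proposition \ref{local}, we get $e(\bT)=r-m(\cM)$, and Theorem \ref{main} gives the first formula.

On the other hand, $M(\bT)=P_\cH A^r\cong A^r/(\cM\cap A^r)$, so that $\chi_\LL(\bT)$ is the codimension of $\LL(\cM\cap A^r)$ in $\LL^r$. By Corollary \ref{atiyah}, the left $\LL$-span of a set of polynomials has dimension equal to its formal rank. This gives the second formula. If $\cS\subseteq A^r$ generates $\cM$, then $m(\cS)=m(\cM\cap A^r)=m(\cM)$ by Lemma \ref{formal}(ii).
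\end{proof}

\bigskip

\section{Eigenspaces, index, and examples}

In this section, we relate $e(\bT)$ to the Koszul complex of $\bT$ and compare it with the invariants of \cite{Po3}.

For $0<\rho<1$, consider the joint eigenspace
$$
\cE_\rho:=\left\{\eta\in\cH\otimes\ell^2(G):\ (T_s^*\otimes I)\eta=x_s(I\otimes\lambda(s))\eta\ \text{ for all }s\in V\right\}.
$$
It is invariant under the right translations by $G$.

\begin{proposition}\label{eigen}
If $\bT\in{\bf B}_\Gamma(\cH)$, then $\dim_G\cE_\rho=e(\bT)$ for all $0<\rho<1$.
\end{proposition}
\begin{proof}
The kernel of $B_\rho(Y)$ consists of the vectors $\eta_0$ with $k_\rho\eta_0\in\ker Y\otimes\ell^2(G)$. By Theorem \ref{main}, it suffices to show that $K\otimes I$ maps $\cE_\rho$ isometrically onto $k_\rho(\ker B_\rho(Y))$.

Let $\eta\in\cE_\rho$ and $\eta_0:=(\Delta^{1/2}\otimes I)\eta$. Then $(T_w^*\otimes I)\eta=x_w(I\otimes\lambda(w))\eta$ for $w\in P$. Hence
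$$
(K\otimes I)\eta=\sigma(\rho)^{1/2}k_\rho\eta_0\quad\text{and}\quad\|\eta_0\|^2=\sum_c(-1)^{|c|}x_c^2\|\eta\|^2 .
$$
By \eqref{mobius}, $\|(K\otimes I)\eta\|=\|\eta\|$, and therefore $k_\rho\eta_0\in\ker Y\otimes\ell^2(G)$.

Conversely, let $\psi=k_\rho\eta_0\in\ker Y\otimes\ell^2(G)$ and $\eta:=(K^*\otimes I)\psi$. Then $(K\otimes I)\eta=\psi$ and $(S_s^*\otimes I)\psi=x_s(I\otimes\lambda(s))\psi$. By Proposition \ref{super}, the vector $(T_s^*\otimes I-x_sI\otimes\lambda(s))\eta$ lies in $\ker Z\otimes\ell^2(G)$. It is annihilated by $K\otimes I$, so it is zero.
\end{proof}

Order the set $V$. The {\it Koszul complex} of $\bT$ has, in degree $i$, one copy of $\cH$ for each clique $c=\{s_1<\cdots<s_i\}$, and its differential is
$$
d(h\otimes c):=\sum_{j=1}^i(-1)^{j-1}T_{s_j}h\otimes(c\setminus\{s_j\}).
$$
We say that $\bT$ is {\it Fredholm} if the homology spaces $H_i$ are finite dimensional, and we then set $\text{\rm ind}(\bT):=\sum_i(-1)^i\dim H_i$. The operators $T_s\otimes I-x_sI\otimes\lambda(s)^*$ also commute along the edges of $\Gamma$. Let $d_\rho$ be their Koszul differential, and let $b_i(\rho)$ be the von Neumann dimension of $\ker d_\rho\cap\ker d_\rho^*$ in degree $i$.

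\begin{theorem}
Let $\bT\in{\bf B}_\Gamma(\cH)$ be Fredholm. For small $\rho>0$, the numbers $b_i=b_i(\rho)$ are integers which do not depend on $\rho$, and
$$
\text{\rm ind}(\bT)=\dim_G\ker(I-\Omega_\bT)-b_1+b_2-\cdots.
$$
\end{theorem}
\begin{proof}
The differential $d$ has closed range. Identify $\bigoplus_iH_i$ with $\ker d\cap\ker d^*$, with inclusion $\iota$ and projection $\pi$. Let $-h$ be the Moore-Penrose inverse of $d$. Then $\iota\pi-I=dh+hd$, and $h\iota$, $\pi h$, $h^2$ vanish. We tensor these maps with the identity on $\ell^2(G)$ and write $d_\rho=d+\rho\delta$.

For small $\rho$, the operator $I-\rho\delta h$ is invertible. The homological perturbation lemma \cite{Cr} states that
$$
D(\rho):=\pi(I-\rho\delta h)^{-1}\rho\delta\iota
$$
is then a differential on $\bigoplus_iH_i\otimes\ell^2(G)$, and that this complex is a deformation retract of the complex of $d_\rho$. The maps involved are sums of products of $\iota,\pi,h,\rho\delta$, and $(I-\rho\delta h)^{-1}$, so they are bounded and equivariant. If $D_i$ is the component of $D$ in degree $i$, it follows that
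$$
b_i(\rho)=\dim H_i-\rk D_i(\rho)-\rk D_{i+1}(\rho).
$$
The coefficient of $\rho^j$ in $D_i(\rho)$ is a matrix over $\CC[G]$, supported on inverses of words of length $j$. Apply Theorem \ref{rank} to $D_i(\varepsilon z)$, with $\varepsilon$ small and $\varphi(s)=-1$ for $s\in V$. It shows that the ranks are integers, constant for $0<\rho\leq\varepsilon$. They cancel in the alternating sum. Finally, $b_0(\rho)=\dim_G\cE_\rho$, and we apply Proposition \ref{eigen} and Theorem \ref{main}.
\end{proof}

We close with three examples on the ball with generators $z_1,\ldots,z_n$, $n\geq2$. Put $u_j:=\lambda(z_j)$. In each case, $\cM$ contains no nonzero constants and has an orthonormal basis of the form $\{S_w\theta\}_{w\in P}$, and $\bT=P_{\cM^\perp}{\bf S}|_{\cM^\perp}$. After a unitary identification of $\cD$ with $\CC^r$, the kernel $K$ is the inclusion of $\cM^\perp$, so $Y=P_\cM$. By \eqref{sharp},
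$$
\Omega_\bT=I-\theta^\sharp(1)^*\theta^\sharp(1).
$$

First, let $\cM$ be generated by $z_1-\alpha$, where $0<\alpha<1$. Up to notation, this is one of the decaying atomic examples of Kribs \cite{Kr}. Here $\theta=(z_1-\alpha)(1-\alpha z_1)^{-1}$, and
$$
\Omega_\bT=(1-\alpha^2)\Big(1-\frac1n\Big)\Big|1-\frac{\alpha u_1}{\sqrt n}\Big|^{-2},\qquad
\curv(\bT)=\frac{(n-1)(1-\alpha^2)}{n-\alpha^2}.
$$
The words which do not end in $z_1$ give a basis of $M(\bT)$, so the Euler characteristic of \cite{Po3} is $\chi(\bT)=1-1/n>\curv(\bT)$. The operator $\Omega_\bT$ has no eigenvalues, in agreement with $\chi_\LL(\bT)=0$.

Next, let $\cM$ be generated by $z_1(1-\alpha z_2)$, where $0\leq\alpha<1$. Right multiplication by $1-\alpha z_2$ is an invertible module map, so these tuples are all similar. Their curvature
$$
1-\frac{n+\alpha^2}{n^2(1+\alpha^2)}
$$
depends on $\alpha$. Consequently, no invariant of the $A$-module $\cH$ can be equal to $\Tr\Omega_\bT$ in general.

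Finally, let $\cM\subset\cF\otimes\CC^2$ be generated by $\theta=(z_1,z_2)/\sqrt2$. Then $\theta^\sharp(1)\theta^\sharp(1)^*=1/n$, so $\Omega_\bT$ has the eigenvalues $1$ and $1-1/n$, each of multiplicity one. Thus $\curv(\bT)=2-1/n$, while $e(\bT)=\chi_\LL(\bT)=1$.

\end{document}
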